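# Algebraic K-theory of topological modular forms and of tame extensions of BP⟨n⟩

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the logarithmic syntomic cohomology, modulo $(p,v_1,\dots,v_n)$, of tamely ramified extensions of $BP\langle n\rangle$ at all heights and primes. For $p\ge7$ we deduce the $v_3$-periodic algebraic K-theory of $TMF$ and of every height two Lubin–Tate theory over a finite field. We also compute $V(n)_*TC(BP\langle n\rangle)$, up to additive extensions, whenever the Smith–Toda complex $V(n)$ exists.

## 1. Results

### Previous work

Write $V(n)$ for a finite $p$-local spectrum with $BP_*V(n)=BP_*/(p,v_1,\dots,v_n)$. Angelini-Knoll, Ausoni, Culver, Höning and Rognes [A+] proved that $V(2)_*TC(BP\langle2\rangle)$ is a free $\mathbb F_p[v_3]$-module on $12p+4$ explicit generators for $p\ge7$. The best related results are the following.

* Hahn and Wilson [HW] proved qualitative redshift for $BP\langle n\rangle$. Using the motivic filtration of [HRW], Angelini-Knoll [AK] computed the mod $(p,\dots,v_n)$ syntomic cohomology of all $\mathbb E_1$ $MU$-algebra forms of $BP\langle n\rangle$. He deduced $V(n)_*TC$ for $n=2$, $p\ge5$ and for $n=3$, $p\ge7$. For $n>3$ he leaves open the collapse of the motivic spectral sequence, which is needed for the answer predicted by Ausoni and Rognes [AR].
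* Ramified extensions have been treated at height zero [HM2, LW] and for $ku$ [Au, Bay, Sch]. At higher heights, [ABM] relates Lubin–Tate theories to $BP\langle n\rangle$ by adjoining roots and proves nonvanishing results. I know of no previous computation for a Lubin–Tate theory of height two or for $TMF$.

### Tame forms

Let $v_i\in MU_{2p^i-2}$ be the coefficient of $t^{p^i}$ in $[p](t)$, and let $I_i=(p,v_1,\dots,v_{i-1})$. Fix $n\ge1$ and put
$$I=I_{n+1},\qquad v=v_{n+1},\qquad q=1+p+\dots+p^n.$$
Fix $k=\mathbb F_{p^f}$, $W=W(k)$, and a factorization $p^n-1=me$. Let $\mathbb S_W$ be the spherical Witt vectors and $A_0=(\mathbb S_W\otimes MU)^\wedge_p$. The Thom spectrum of $m\mathbb Z\times BU$ gives graded $\mathbb E_\infty$-rings
$$A=A_0[w]\subset A^\pm=A_0[w^{\pm1}],\qquad |w|=2m.$$

**Definition.** A *tame form* is an $\mathbb E_1$-$A$-algebra $R$ such that $W[v_1,\dots,v_{n-1},w]\to R_*$ is an isomorphism and $v_n\equiv\alpha w^e \pmod{I_n}$ for some $\alpha\in k^\times$.

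Every $p$-completed $\mathbb E_1$ $MU$-algebra form of $BP\langle n\rangle$ is a tame form with $e=f=1$. Indeed $A$ has even $\mathbb E_2$-cells over $A_0$ [ABM, §3], so we can restrict along an $\mathbb E_2$-map $A\to A_0$ sending $w$ to $v_n$.

Put $N(a,c)=(p-1)a+pec$. For $0\le i\le n$ define
$$X_i=\{(a,c)\in\mathbb Z^2:\ 0\le a<ep,\ \ 0<N(a,c)<ep^{i+1},\ \ p^i\,\|\,N(a,c)\},$$
and define
$$L=\{0\le l<p-1:\ ((-1)^{n-1}\alpha w^e)^l\text{ is a }(p-1)\text{st power in }k[w]\}.$$

Each $X_i$ has $e(p-1)$ elements. For $i=0$, each $a$ prime to $p$ admits one $c$. For $i>0$, each $a$ divisible by $p$ admits $p-1$ values of $c$.

With $\Lambda$ denoting an exterior algebra over $\mathbb F_p$, set
$$\Gamma=\Lambda(\partial,\lambda_0,\dots,\lambda_n)\otimes\mathbb F_p\{b_l:l\in L\}\ \oplus\ \bigoplus_{i=0}^n\Lambda(\lambda_h:0\le h\le n,\ h\ne i)\otimes k\{\Theta_{a,c}:(a,c)\in X_i\}.$$
A class of weight $j$ and cohomological degree $s$ has topological degree $2j-s$. The bidegrees are:

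| class | $v$ | $b_l$ | $\partial$ | $\lambda_i$ | $\Theta_{a,c}$, $(a,c)\in X_i$ |
|---|---|---|---|---|---|
| weight $j$ | $p^{n+1}-1$ | $lq$ | $0$ | $p^i$ | $ma-c+p^i$ |
| degree $s$ | $0$ | $0$ | $1$ | $1$ | $1$ |

Obtain $\Gamma'$ from $\Gamma$ by replacing $\lambda_0$ with $\lambda_{n+1}:=v\lambda_0$ in the multiples of $b_0$ and of the $\Theta_{0,c}$. Both spaces have dimension
$$2^{n+2}|L|+2^n(n+1)(p-1)ef.$$

### New results

The mod $I$ logarithmic syntomic complex $\operatorname{Syn}$ of $R$ is defined in §4.

**Theorem 1.** For every prime $p$, every $n\ge1$ and every tame form, $H^*(\operatorname{Syn})\cong\mathbb F_p[v]\otimes\Gamma$ as bigraded $\mathbb F_p[v]$-modules.

**Theorem 2.** Let $p$ be odd and suppose $V=V(n)$ exists. Let $R$ be a tame form with $n\le2$ or $e=1$. Then $V_*TC(R)$ has the same order in each degree as $\mathbb F_p[v]\otimes\Gamma'$, and every $v_{n+1}$-self-map of $V$ acts injectively on it. Hence, if $p\cdot\mathrm{id}_V=0$ and a self-map realizes $v^r$, then
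$$V_*TC(R)\cong\mathbb F_p[v]\otimes\Gamma'\quad\text{as }\mathbb F_p[v^r]\text{-modules}.$$

For $n=2$ and $p\ge7$ the last hypotheses hold with $r=1$. So $V(2)_*TC(R)$ is free over $\mathbb F_p[v_3]$ of rank $16|L|+12(p-1)ef$. The module computed in [A+] is the case $e=f=1$.

For $e=f=1$ and any $n$,
$$\Gamma'=\Lambda(\partial,\lambda_1,\dots,\lambda_{n+1})\oplus\bigoplus_{i=1}^{n+1}\Lambda(\lambda_h:1\le h\le n+1,\ h\ne i)\{\Xi_{i,d}:0<d<p\},$$
where $|\Xi_{i,d}|=2p^i-2dp^{i-1}-1$. This is the Ausoni–Rognes prediction. A recent preprint [O] constructs $V(n)$ for each $n$ at some prime; our proofs do not use it.

**Theorem 3.** Let $p\ge7$. Let $E$ be an even, homotopy commutative, $p$-local $\mathbb E_1$-ring on whose homotopy $p,v_1$ is a regular sequence. Suppose $E_*/(p,v_1)$ is a finite product of graded fields $k[w^{\pm1}]$, with $k$ finite and $v_2=\alpha w^e\neq0$. Then $v_3^{-1}V(2)_*K(E)$ is the sum over the factors of the modules $\mathbb F_p[v_3^{\pm1}]\otimes\Gamma$. In particular:

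1. For a height two Lubin–Tate theory over $\mathbb F_{p^f}$, the rank is $16|L|+12(p-1)(p^2-1)f$. For the Honda formal group over $\mathbb F_{p^2}$ this is $8(p-1)(3p^2-1)$.
2. The module $v_3^{-1}V(2)_*K(TMF)\cong v_3^{-1}V(2)_*K(tmf)$ has rank
$$16(p-1)h+\tfrac12(p-1)^3(p+1),$$
where $h$ is the number of Galois orbits of supersingular $j$-invariants in characteristic $p$.

For $n\ge3$ and $e>1$, which includes the Lubin–Tate theories of those heights, we obtain the $E_2$-term of a spectral sequence converging to $v^{-1}V(n)_*K$. We do not prove that it collapses. We also make no claim about ring structures.

The reduction modulo $v$ follows [HRW], and working with modules rather than rings follows [AKHW, AK]. Logarithmic $THH$ is due to Rognes, Sagave and Schlichtkrull [RSS]; we use its graded form from [ABM]. The filtration in §3 and the function $N$ are modelled on [HM2, LW].

## 2. The logarithmic theory

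Connective spectra and $TC$ are implicitly $p$-completed. An element of even degree $2j$ has *weight* $j$. The symbol $\doteq$ means equality up to $k^\times$.

The grading of $A^\pm$ by powers of $w$, called the *$w$-degree*, passes to $THH(A^\pm)$, and the Frobenius multiplies it by $p$ [AMMN, Appendix A]. So the nonnegative part $T$ and the degree zero part $T_0$ are cyclotomic $\mathbb E_\infty$-rings. There is an equivariant augmentation $T\to A$.

Since $p\nmid m$, the Thom isomorphism [RSV] gives nonequivariant equivalences of augmented $\mathbb E_\infty$-algebras
$$T\simeq A\otimes U_+,\qquad T_0\simeq A_0\otimes U_+,\qquad THH(A_0)\simeq A_0\otimes SU_+.$$
Fix a tame form $R$ and put
$$M=THH(R)\otimes_{THH(A)}T,\qquad M_0=M\otimes_TT_0,\qquad R_0=R\otimes_AA_0.$$

**Lemma 2.1.** Some $\lambda\in\pi_1TC(T_0)$ maps to a generator of $\pi_1T_0\cong W$. There is a cyclotomic splitting $M_0\simeq THH(R_0)\oplus\Sigma THH(R_0)$, and the fibre of $M\to M_0\to\Sigma THH(R_0)$ is $THH(R)$.

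*Proof.* In $K_0(A)$ we have $[A/w]=0$. By localization, the class of the $w$-torsion module $A/w$ is the boundary of an element of $K_1(A^\pm)$. Let $\lambda$ be its trace, projected to the cyclotomic summand $T_0$.

Base change along $A_0\to W$ identifies $\pi_1T_0$ with $HH_1(W[w^{\pm1}]/W)$. The boundary map followed by restriction of scalars is a $W$-linear map from this group to $W$. It sends $\lambda$ to the rank of $W[w]/w$, which is $1$. So $\lambda$ is a generator, and $(1,\lambda)\colon THH(A_0)\oplus\Sigma THH(A_0)\to T_0$ is an equivalence. This gives the splitting.

The map $THH(A)\to T$ is an equivalence in positive $w$-degrees. Indeed, after base change along $THH(A_0)\to W$ it becomes $HH(W[w]/W)\to HH(W[w^{\pm1}]/W)$ in those degrees. Its cofibre is therefore that of $THH(A_0)\to T_0$. Now tensor with $THH(R)$. ∎

Choose polynomial generators $x_j$ of $A_{0*}$ of weight $j$, with $x_{p^i-1}=v_i$. The kernel of $A_*\to R_*$ is generated by a regular sequence
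$$y_j=x_j-g_j(v_1,\dots,v_{n-1},w),\qquad j\in J=\mathbb Z_{>0}\setminus\{p^i-1:0<i<n\}.$$
Put $G^0=THH_*(R/A;k)$ and $\mathcal H=THH_*(k/A_0)$.

**Lemma 2.2.** The map $G^0\to\mathcal H$ is an injection of even coalgebras. The dual $G^{0\vee}$ is a commutative algebra generated by one element in each weight $j+1$, $j\in J$. It has the Poincaré series of the polynomial algebra on these elements.

*Proof.* These are the homotopy groups of the bar constructions on $k\otimes_AR^{op}$ and $k\otimes_{A_0}k$. By the Künneth spectral sequence, the second algebra has homotopy exterior on $\sigma p,\sigma x_1,\sigma x_2,\dots$. The first maps isomorphically onto the subalgebra generated by the $\sigma x_j$ with $j\in J$.

The bar spectral sequences are even, so they collapse. Their duals are polynomial on classes dual to the double suspensions. Finally, $\mathcal H^\vee$ is commutative because it is the Hochschild cohomology of $k$ over $A_0$. ∎

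By dévissage, $THH(R/A;Y)$ is even for every connective even bimodule $Y$ of finite type over $W$. Hence $THH_*(R/A;-)$ takes cofibre sequences of such bimodules to short exact sequences. In particular, the sequences generating $I$ and $(I_n,w)$ are regular on $THH_*(R/A)$, and the quotient by the second is $G^0$.

Let $A^s=A^{\otimes_T(s+1)}$ and $M^s=M\otimes_TA^s$. Then $M^0=THH(R/A)$, and $\pi_*M^\bullet$ is its cobar complex over the Hopf algebra $A_*(BU)$. Since $I$ is an invariant ideal, we can define cosimplicial objects
$$P=\pi_*(A^\bullet)^{hS^1}/I,\qquad C=\pi_*(M^\bullet)^{hS^1}/I,\qquad D=\pi_*(M^\bullet)^{tS^1}/I=C[t^{-1}].$$
Here $t$ is a complex orientation of $A_0$, of weight $-1$. By evenness and regularity, $C$ is $t$-complete and $t$-torsion-free, with $C/t=\pi_*M^\bullet/I$.

The object $P$ is a cosimplicial commutative $k$-algebra. The objects $C$ and $D$ are only $P$-modules with a distinguished cocycle $1$. Elements of $P^0$ act through the first vertex.

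The class $\lambda$ determines a class $\lambda_0\in H^1(P)$ of weight $1$. Choose a normalized cocycle $\ell_0$ representing it. Modulo $t$ it is a generator $\zeta$ of $H_2(BU;k)$. Put $\ell_i=\ell_0^{p^i}$, a cocycle with class $\lambda_i$. For $S\subset\{0,\dots,n\}$, write $\ell_S$ and $\lambda_S$ for the ordered products.

We will use [HW, Lemma A.4.1] in the following form. If $B\to B'$ is a map of even $\mathbb E_\infty$-rings with $THH(B'/B)$ even, and $g\in\ker(B_*\to B'_*)$, then
$$g\equiv t\,\sigma^2g\pmod{t^2}\quad\text{in }\pi_*THH(B'/B)^{hS^1}.\tag{1}$$

## 3. A filtration

Let $\mathfrak m=\ker(A_*\to k)$.

**Lemma 3.1.** Let $g\in A_*$ have weight at least $p^n-1$.

(a) Multiplication by $g$ is null on the bimodule $R\otimes_AA/I$. Hence $gC\subset tC$.

(b) If $g$ has weight at least $p^n$, or maps to zero in $R_*$, then $g\,THH_*(R/A)\subset\mathfrak mI\,THH_*(R/A)$.

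*Proof.* (a) The bimodule has homotopy $k[w]/w^e$, which lies in weights from $0$ to less than $p^n-1$. So the map is null by connectivity.

(b) The bimodule map $g$ lifts to $\tau_{\ge2p^n}R$. The homotopy of this cover is generated by images of elements $g'\in\mathfrak mI$ of weight at least $p^n$. The resulting map $\bigoplus\Sigma^{|g'|}R\to\tau_{\ge2p^n}R$ is onto on homotopy, hence on $THH_*(R/A;-)$. ∎

By (a), $\kappa=w^e/t$ is an operator on $C$. Filter $D$ by
$$F^{ec+j}D=t^c(w^jC+tC),\qquad 0\le j<e.$$
Thus $F^0D=C$ and $F^eD=tC$. In each weight the filtration is complete and begins at a finite stage.

The module $C/t$ is free over $k[w]/w^e$. Indeed, $w^e$ and $v_n$ are injective on $\pi_*M^\bullet/I_n$, and they have the same image by (a) and a dimension count. The ratios
$$\beta=\eta_R(w)/w,\qquad \tau=\eta_R(t)/t$$
exist in $w$-degree zero, even before reduction modulo $I$, and are $1$ modulo $t$. So the filtration is cosimplicial, and each graded piece is a shift of the cobar complex $G^\bullet$ of $G^0$ over $H_*(BU;k)$.

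A *monomial* is an expression $x=w^at^c$ with $a\ge0$ and $c\in\mathbb Z$. We also write $x$ for $x\cdot1\in D^0$. Put $\operatorname{wt}x=ma-c$, $\operatorname{fil}x=a+ec$ and $N(x)=N(a,c)$. Then
$$N(x)=p\operatorname{fil}x-a,\qquad e\operatorname{wt}x=p^na-\operatorname{fil}x.\tag{2}$$

**Proposition 3.2.** (a) The elements $w$ and $v$ act injectively on $\operatorname{gr}D$. There $v$ acts as $\gamma t\kappa^p$, with $\gamma=-\alpha^p$.

(b) The classes $x\lambda_S$, in filtration $\operatorname{fil}x$, form a $k$-basis of $H^*(\operatorname{gr}D)$.

*Proof.* **The comodule $\mathcal H$.** We have $THH(k/A_0)=THH(k)\otimes_{k\otimes SU_+}k$ and $THH_*(k)=k[\mu]$, with $\mu=\sigma^2p$. The Postnikov tower of $THH(k)$ filters $\mathcal H$ with cofree quotients $\mu^jH_*(BSU;k)$. So $\mu$ is a non-zero-divisor, and the comodule primitives are $k[\mu]$.

The coaction is $(1\otimes\pi)\Delta$, where $\pi\colon\mathcal H\to H_*(BSU;k)$ is the Hopf algebra map induced by $THH(k)\to k$. This is the usual coaction in the Puppe sequence of $k\otimes_{\mathbb S_W}A_0\to k\otimes_{\mathbb S_W}k$, formed in augmented $\mathbb E_\infty$-$k$-algebras. The inclusion $G^0\subset\mathcal H$ respects the $H_*(BU;k)$-coactions, since it comes from the $T$-module map $M\to THH(k)\otimes_{THH(A_0)}T_0$.

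We need the classical formula
$$\sigma^2v_i=\mu^{p^i}.\tag{3}$$
Modulo decomposables, $\sigma v_i$ is the image of the dual Steenrod class $\bar\tau_i$, up to a sign independent of $i$. This is the statement that the $v_i$-Bockstein is the Milnor primitive $Q_i$. The normalizations agree because $Q_i$ sends the generator of $H^1(BC_p)$ to $t^{p^i}$, while $v_i$ is the coefficient of $t^{p^i}$ in $[p](t)$. Formula (3) now follows from Bökstedt's relation $\sigma\bar\tau_{i+1}=(\sigma\bar\tau_i)^p$ [AnR, §5]. For $p=2$, read $\bar\xi_{i+1}$ for $\bar\tau_i$.

**Proof of (a).** Let $g$ be $y_{p^n-1}$ or $v$, and let $u\in\pi_*(M^0)^{hS^1}$. By Lemma 3.1(b) we can write $gu=tu'+u''$ with $u''\in\mathfrak mI\,\pi_*(M^0)^{hS^1}$.

In $C^0$ we have $u'=(g/t)u$. In $\pi_*THH(k/A_0)^{hS^1}$, the image of $u''$ is divisible by $t^2$. By (1) and (3), $g/t$ therefore acts on $G^0\subset\mathcal H$ as multiplication by $\mu^{p^n}$ or $\mu^{p^{n+1}}$, respectively. Since $y_{p^n-1}/t=-\alpha\kappa$ on $C$, part (a) follows.

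**Proof of (b).** Let $\mathcal S=H^*(BU;k)=k[c_1,c_2,\dots]$. Then $H^*(G^\bullet)=\operatorname{Ext}_{\mathcal S}(G^{0\vee},k)$, where $\mathcal S$ acts through ring maps $\mathcal S\to\mathcal H^\vee\to G^{0\vee}$.

A coalgebra primitive of $\mathcal H$ killed by $\pi$ is a comodule primitive, hence a multiple of some $\mu^{p^i}$. Dually, $\mathcal S\to\mathcal H^\vee$ is onto on indecomposables in all weights that are not powers of $p$.

Let $\mathcal S'=k[c_j:j\ne1,p,\dots,p^n]$ and $\bar G=G^{0\vee}\otimes_{\mathcal S'}k$. By Lemma 2.2, $\bar G$ is generated by at most one element in each weight $p^n,p^{n+1},\dots$. So $c_1,c_p,\dots,c_{p^{n-1}}$ vanish in $\bar G$. So does $c_{p^n}$, because $\kappa\cdot1$ is a nonzero comodule primitive of weight $p^n$.

Thus $\bar G$ is dual to the comodule primitives of $G^0$, and these lie in $k[\mu^{p^n}]$. By Lemma 2.2, the Poincaré series of $G^{0\vee}$ is that of $\mathcal S'\otimes k[\mu^{p^n}]$. Hence the surjection $\mathcal S'\otimes\bar G\to G^{0\vee}$, given by lifting a basis, is an isomorphism, and $\bar G^\vee=k[\kappa]$. Change of rings gives
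$$H^*(G^\bullet)=k[\kappa]\otimes\Lambda(\lambda_0,\dots,\lambda_n),$$
since $\zeta^{p^i}$ is a nonzero primitive dual to $c_{p^i}$. ∎

It follows that $H^*(\operatorname{gr}(D/v))$ has basis the $x\lambda_S$ with $a<ep$. Likewise $H^*(\operatorname{gr}(D/w))$ has basis those with $a=0$.

## 4. Differentials and Frobenius

The Tate diagonal on $S^{2m}$ is induced by the inclusion of fixed points $S^{2m}\to S^{m\mathbb C[C_p]}$. So the image of $\varphi(w)$ in $\pi_*A^{tC_p}$ is $w^p$ times an Euler class of $m$ copies of the reduced regular representation.

This Euler class has the form $((p-1)!)^mt^{m(p-1)}(1+O(t))$. Extracting an $m(p-1)$st root of the last factor, we choose $t$ so that the image of $\varphi(w)$ is
$$z=((p-1)!)^m\,w^pt^{m(p-1)}.$$

Say that a monomial $x$ has *type $i$* if $p^i\|N(x)$ with $i\le n$. Say that it is *long* if $p^{n+1}\mid N(x)$.

**Lemma 4.1.** If $x$ has type $i$, then $dx$ has leading term $\doteq xt^{p^i}\lambda_i$. If $x$ is long, then $dx$ has filtration greater than $\operatorname{fil}x+ep^n$.

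*Proof.* Apply (1) to $A^\pm\otimes_{\mathbb S_W}A^\pm\to A^\pm$, whose relative $THH$ is $A^1[w^{-1}]$. The element $\beta-1$ is one of the regular generators of the kernel, so $\sigma^2(\beta-1)$ is nonzero modulo $p$. Therefore $\beta-1\doteq t\zeta$ modulo $t^2$.

Since $z$ comes from $T^{tC_p}$, the element $\beta^p\tau^{m(p-1)}-1$ is integrally divisible by $[p](t)/t$ after inverting $t$. It is divisible before inverting $t$ as well, because $[p](t)/t\equiv p$ is a non-zero-divisor modulo $t$. So in $P^1$ we have
$$\beta^p\tau^{m(p-1)}\equiv1\pmod{t^{p^{n+1}-1}}.$$
Also $mN(x)\equiv m(p-1)a-pc\pmod{p^{n+1}}$. Working in the multiplicative $\mathbb Z_p$-module $1+tP^1$, we get
$$\eta_R(x)/x=\beta^a\tau^c\equiv\beta^{N(x)/(p-1)}\pmod{t^{p^n+1}}.$$
Both claims follow. ∎

By Lemma 3.1(a) and Proposition 3.2, $[p](t)$ acts on $D$ with the injective leading term $vt^{p^{n+1}}$. For $i\le n$ it is also injective on $\pi_*(M^s)^{tS^1}/I_i$, where its $t$-adic leading term is $v_it^{p^i}$. Consequently $I$ is regular on
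$$\pi_*(M^s)^{tC_p}=\pi_*(M^s)^{tS^1}/[p](t).$$

**Lemma 4.2.** We have $vD=w^{ep}D=[p](t)D$.

*Proof.* For an $R$-bimodule $Y$ in $A$-modules, put $\Phi(Y)=THH(R/A;Y^{\otimes_Rp})^{tC_p}$, with the cyclic action as in [LM]. Since $\Phi(0)=0$, this functor takes null maps to null maps.

For an $A$-module $X$ we have $\Phi(R\otimes_AX)=(M^0\otimes_AX^{\otimes_Ap})^{tC_p}$. This is exact in $X$, because the cross terms are induced $C_p$-spectra, as in [NS, Proposition III.1.1]. The Tate diagonal gives a natural map
$$(M^0)^{tC_p}\otimes_{A,\varphi}X\longrightarrow\Phi(R\otimes_AX).$$
It is an equivalence for $X=A$, hence for every perfect $X$.

Take $X=A/I$. The Frobenius and the canonical map give two complex orientations of $A^{tC_p}$, so $\varphi(v_i)\equiv v_i$ modulo $I_i$. The source therefore has homotopy $D^0/[p](t)$. By Lemma 3.1(a), it is killed by $\varphi(v)=v$ and by $\varphi(w^e)=z^e$.

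Each $D^s$ is, weightwise, a product of shifts of $D^0$ as a $P^0$-module. So $vD$ and $w^{ep}D$ lie in $[p](t)D$. The three operators have the same injective leading term up to units, so completeness gives equality. ∎

### The syntomic complex

Regard the even ring $B^s=(A^s)^{tC_p}$ as an equivariant $T$-algebra through $\varphi$. The odd exterior generators of $T_*$ vanish in $B^s_*$. By the Künneth spectral sequence, $\pi_*(B^s\otimes_TA)$ is even and free over $B^s_*$, on a basis containing $1$. Put
$$\mathbf D^{s,r}=\big((M^s)^{tC_p}\otimes_TA^r\big)^{hS^1}.$$

Recall that $((M^s)^{tC_p})^{hS^1}=(M^s)^{tS^1}$ [NS, Lemma II.4.2]. Thus $\pi_*\mathbf D^{s,r}/I$ is a $[p](t)$-completed sum of shifts of $D^s$, with $D^s$ itself as a summand. Faithfully flat descent modulo $[p](t)$ shows that $D^s\to\pi_*\mathbf D^{s,\bullet}/I$ is a quasi-isomorphism.

Let $D^+$ be the diagonal of $\pi_*\mathbf D^{\bullet,\bullet}/I$. Then $D\to D^+$ is a quasi-isomorphism and is injective modulo $v$. Lemma 4.2 holds for $D^+$ too.

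The maps $M\to M^{tC_p}\to(M^s)^{tC_p}$ induce a cosimplicial map $\varphi\colon C\to D^+$, which is Frobenius-semilinear over $k$. We also have $\operatorname{can}\colon C\to D\to D^+$. Both maps are $\mathbb F_p[v]$-linear. Define
$$\operatorname{Syn}=\operatorname{fib}(\psi\colon C\to D^+),\qquad\psi=\varphi-\operatorname{can}.$$
The same construction for $M_0$ gives $\operatorname{Syn}_0=\operatorname{fib}(C/w\to D^+/w)$.

The same construction for $T$ gives two maps of cosimplicial rings $P\to P^+$. They agree on the class $\lambda_0$, since it comes from $TC$. Taking powers of cochains, they agree on every $\lambda_i$. Choose $h_i$ with $dh_i=\psi(\ell_i)$. Then
$$(u,u')\longmapsto\big(u\ell_i,\ u'\operatorname{can}(\ell_i)+(-1)^{s}\varphi(u)h_i\big),\qquad u\in C^s,$$
is a $v$-linear chain operator on $\operatorname{Syn}$. We call it multiplication by $\lambda_i$.

**Lemma 4.3.** If $V=V(n)$ exists, there is a spectral sequence
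$$H^s(\operatorname{Syn})_{\text{weight }j}\Longrightarrow V_{2j-s}TC(M),$$
whose differentials change $(j,s)$ by $(r,2r+1)$ with $r\ge1$. There is a compatible one for $M_0$. Both converge strongly if $s$ is bounded on the initial page.

*Proof.* The fibre of $T\to A$ is $1$-connective. So the Tot tower of $M^\bullet$ converges to $M$ with increasing connectivity, and it still converges after taking homotopy fixed points, homotopy orbits or Tate constructions. Together with faithfully flat descent and [NS], this gives
$$TC(M)=\operatorname{Tot}\operatorname{fib}\big((M^s)^{hS^1}\to\mathbf D^{s,s}\big).$$
The terms are $MU$-modules on whose homotopy $I$ is regular, so their $V$-homology is $C$ and $D^+$. For $M_0$ it is $C/w$ and $D^+/w$. Apply $\tau_{\ge2j}(V\otimes-)$ termwise to source and target. The resulting filtration is complete and exhaustive. ∎

For $j\ge0$ and $l\in\mathbb Z$, put $\phi(w^j\kappa^l)=w^{pj}t^{m(p-1)j-p^nl}$. For $x=w^j\kappa^l$, direct calculation gives
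$$\begin{gathered}\operatorname{fil}x=j,\qquad \operatorname{wt}x=\operatorname{wt}\phi x=mj+p^nl,\qquad N(x)=(p-1)j-el,\\ N(\phi x)=p^{n+1}N(x),\qquad\operatorname{fil}\phi x=j+p^nN(x).\end{gathered}\tag{4}$$

A monomial $w^at^c$ is long exactly when $a=pj$ and $c\equiv m(p-1)j\pmod{p^n}$. So $\phi$ is a bijection from $\{w^j\kappa^l:0\le j<e,\ l\in\mathbb Z\}$ to the long monomials with $a<ep$.

**Lemma 4.4.** Let $x=w^j\kappa^l$ with $0\le j<e$ and $l\ge0$. Modulo $v$, $\varphi(x)$ is a cocycle of $D/v$ with leading term $(-1)^{mj}\gamma^{-l}\phi(x)$.

*Proof.* The elements $\varphi(t)$ and $[p](t)$ are two orientations for the residual circle. So they differ by a factor congruent to $1$ modulo $[p](t)$.

The same holds for $\varphi(w)$ and $z$. To see this, let $\mathfrak a\subset T$ be the ideal of positive $w$-degree, which is nonequivariantly free on $w$. Then $\mathfrak a\otimes_TA=wA$ and $\mathfrak a\otimes_TB^0\simeq(w^pA)^{tC_p}$ have equivariant generators $w$ and $z$. After base change to $B^0\otimes_TA$, both lift the same nonequivariant generator.

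Apply $\varphi$ to $t^lx=w^{j+el}$ and cancel $[p](t)^l$. This gives
$$\varphi(x)\equiv z^j\big(z^e/[p](t)\big)^l\cdot1\pmod v.$$
The operator $z^e/[p](t)$ has leading term $\gamma^{-1}t^{-p^n}$. Finally, $dx\in tC$ by Lemma 4.1, and $\varphi(tC)\subset vD^+$ by Lemma 4.2. ∎

## 5. Proof of Theorem 1

### Step 1. Reduction modulo $v$

Proposition 3.2(a) gives $tC\cap vD=vC$. So $\operatorname{can}$ embeds $tC/vC$ in $D^+/v$, while $\varphi$ kills it. Divide $\operatorname{Syn}/v$ by the resulting acyclic subcomplex. With $\bar D=D/(vD+tC)$, we obtain a map
$$\psi\colon H^*(C/t)\to H^*(\bar D)$$
and an exact sequence, compatible with the $\lambda_i$,
$$0\to\operatorname{coker}\psi\xrightarrow{\ \partial\ }H^*(\operatorname{Syn}/v)\to\ker\psi\to0.\tag{5}$$

Let $\mathcal X=\{w^j\kappa^l:0\le j<e,\ l\ge0\}$. Its elements are cocycles of $C/t$, so the $x\lambda_S$ with $x\in\mathcal X$ form a $k$-basis of $H^*(C/t)$. Partition $\mathcal X$ into $\mathcal X_-,\mathcal X_0,\mathcal X_+$ according to the sign of $N$.

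### Step 2. The target

Let $\mathcal Y_i$ be the set of monomials of type $i$ with $a<ep$ and $e-ep^i\le\operatorname{fil}x<e$. We claim that $H^*(\bar D)$ has the following $k$-basis, adapted to the filtration:

1. $\varphi(x)\lambda_S$ for $x\in\mathcal X_-$;
2. $x\lambda_S$ for $x\in\mathcal X_0$;
3. $x\lambda_S$ for $x\in\mathcal Y_i$ and $i\notin S$.

The filtration of $\bar D$ is finite in each weight. Its graded cohomology has basis the $x\lambda_S$ with $a<ep$ and $\operatorname{fil}x<e$.

For $x$ of type $i\notin S$, Lemma 4.1 pairs $x\lambda_S$ with $xt^{p^i}\lambda_i\lambda_S$. The exception is $x\in\mathcal Y_i$, in which case $x\ell_S$ is a cocycle of $\bar D$. Multiplication by $t^{\pm p^i}$ preserves type $i$, so these pairs use every basis element of type $i$ that contains $\lambda_i$.

By (4), the long monomials of filtration less than $e$ are the $\phi(x)$ with $x\in\mathcal X_-\cup\mathcal X_0$. By Lemma 4.4 they are leading terms of cocycles. Also $\phi(x)=x$ on $\mathcal X_0$. This proves the claim.

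By (2) and (4), $\mathcal X_+$ is exactly the part of $\bigcup\mathcal Y_i$ where $N>0$.

### Step 3. The map $\psi$

**On $\mathcal X_0$.** Here $x=w^j\kappa^l$ with $(p-1)j=el$ and $0\le l<p-1$. By (2), filtrations of monomials of equal weight differ by multiples of $p^n>e$. So Lemma 4.4 gives exactly
$$\psi(\xi x)=(\theta\xi^p-\xi)x\quad(\xi\in k),\qquad\theta=\big((-1)^{n-1}\alpha^{-p}\big)^l.$$
The kernel and cokernel are both $\mathbb F_p$ if $l\in L$, and both zero otherwise. Through (5) they give the classes $b_l\lambda_S$ and the classes we denote $\partial b_l\lambda_S$.

**On $\mathcal X_+$.** By (4), $\varphi(x)$ has filtration at least $e$. So $\psi=-\operatorname{can}$ on the span $Z$ of the $x\lambda_S$ with $x\in\mathcal X_+$.

For $x\in\mathcal X_+$ of type $i$, let $\vartheta_x\in H^1(C/t)$ be the class of $d(xt^{-p^i})\in C^1$. It is killed by $\operatorname{can}$, since it bounds in $D$. It is a nonzero multiple of $x\lambda_i$ plus terms $x'\lambda_h$ of higher filtration.

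For such a term, write $x'/x=w^j\kappa^l$. Then $j>0$ and $mj+p^nl=p^i-p^h<p^n$. So $l\le0$ and $N(x')>N(x)>0$. Hence $\vartheta_x\in Z$ and $\psi(\vartheta_x)=0$.

By triangularity, the $x\lambda_S$ and $\vartheta_x\lambda_S$ with $i\notin S$ form a basis of $Z$. Up to sign, the former map to the basis elements in family 3 with $N>0$. The latter map to zero.

**On $\mathcal X_-$.** Family 1 lies in negative filtration, while the image of $\operatorname{can}$ lies in nonnegative filtration. So $\psi$ maps the span of the $x\lambda_S$ with $x\in\mathcal X_-$ isomorphically onto the quotient of $H^*(\bar D)$ by families 2 and 3. These classes contribute nothing to (5).

Apart from the classes coming from $\mathcal X_0$, we therefore get one copy of $k\otimes\Lambda(\lambda_h:h\ne i)$ for each $x\in\mathcal Y_i$. It is generated by a lift of $\vartheta_x$ if $N(x)>0$, and by $\partial x$ if $N(x)<0$.

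Both $\mathcal Y_i$ and $X_i$ are fundamental domains for multiplication by $t^{p^i}$ on the type $i$ monomials with $a<ep$. On $\mathcal Y_i$ we have $-ep^{i+1}<N<ep$. So the bijection $\mathcal Y_i\to X_i$ sends $x$ to $x$ if $N>0$, and to $xt^{p^i}$ if $N<0$.

If the image of $x$ is $w^at^c$, call the generator $\Theta_{a,c}$. In both cases its weight is $ma-c+p^i$. We have shown
$$H^*(\operatorname{Syn}/v)\cong\Gamma.$$

We record four weight bounds.

* The classes $b_l$ and $\partial b_l$ have weight less than $\operatorname{wt}v$.
* For $x=w^j\kappa^l\in\mathcal X_+$ we have $l\le p-2$ and $mj\le p^n-2$. So $\vartheta_x$ has weight less than $\operatorname{wt}v$.
* For $x\in\mathcal Y_i$ with $N(x)<0$, formula (2) gives $0<\operatorname{wt}x<\operatorname{wt}v+p^i$.
* Consequently, all of $\Gamma$ lies in weights $0\le j<\operatorname{wt}v+q$.

### Step 4. Lifting the generators

The complex $\operatorname{Syn}$ is $v$-complete, and $\operatorname{Syn}/v$ is acyclic in negative weights. So $\operatorname{Syn}$ is acyclic in negative weights.

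The obstruction to lifting a class is the Bockstein $\delta\colon H^s(\operatorname{Syn}/v)\to H^{s+1}(\operatorname{Syn})$. It lowers weight by $\operatorname{wt}v$ and commutes with the $\lambda_i$. By the weight bounds, it remains only to treat $g=\partial(\xi x)$ with $\xi\in k$, $x\in\mathcal Y_i$ and $N(x)<0$. Here $\delta g$ has weight less than $p^n$.

The image of $g$ in $H^1(C/v)$ is represented by $\pm\xi\,dx$, which is a cocycle of $C$. So $\delta g$ maps to zero in $H^2(C)$, and $\delta g=\partial\eta$ for some $\eta\in H^1(D)$.

By Lemma 4.1, the differentials of length at most $ep^n$ in the filtration spectral sequence of $D/v$ cancel everything except the long monomials and their $\lambda_S$-multiples. By (4), the only long monomial of filtration less than $e$ and weight less than $p^n$ is $1$. So the image of $\eta$ in $H^1(\bar D)$ is a multiple of some $\lambda_h$. Hence the reduction of $\delta g$ modulo $v$ is a multiple of $\partial b_0\lambda_h$.

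Suppose this multiple is nonzero, and let $S=\{0,\dots,n\}\setminus\{h\}$. Then $\delta(g\lambda_S)$ reduces to a nonzero multiple of $\partial b_0\lambda_0\cdots\lambda_n$. But $g\lambda_S$ has weight $\operatorname{wt}v+q$, so it is zero. This is a contradiction.

Thus $\delta g$ is $v$ times a class of negative weight, so it vanishes. All of $\Gamma$ therefore lifts. The resulting map $\mathbb F_p[v]\otimes\Gamma\to\operatorname{Syn}$ is a quasi-isomorphism modulo $v$, hence a quasi-isomorphism by induction on weight. ∎

**Corollary 5.1.** The map $H^*(\operatorname{Syn})\to H^*(\operatorname{Syn}_0)$ is onto. Its target is isomorphic to the span $\Gamma_0\subset\Gamma$ of the multiples of $b_0$ and of the $\Theta_{0,c}$.

*Proof.* As in Step 1, $\operatorname{Syn}_0$ is computed from $C/(t,w)$ and $D/(wD+tC)$. These are quotients of $C/t$ and $\bar D$, because $vD\subset wD$. Steps 2 and 3 apply to them, keeping only the $\kappa^l$ in the source and the monomials with $a=0$ in the target. The resulting basis is the image of the indicated basis elements. ∎

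In particular, $V_*TC(M_0)$ is finite when $V=V(n)$ exists. By [DGM, HM1], the cofibre of $K(R)^\wedge_p\to TC(R)$ is $\Sigma^{-1}H\mathbb Z_p$. With Lemma 2.1 this gives
$$v^{-1}V_*K(R)\cong v^{-1}V_*TC(R)\cong v^{-1}V_*TC(M),\tag{6}$$
where we invert any $v_{n+1}$-self-map.

## 6. Periodic rings

We use the purity theorem [LMMT, CMNN]: a map of $\mathbb E_1$-rings that is a $T(n)\oplus T(n+1)$-equivalence induces a $T(n+1)$-equivalence on K-theory. The next result is a variant of Hopkins–Miller uniqueness; compare [ABM].

**Proposition 6.1.** Let $E$ be an even $p$-local $\mathbb E_1$-ring with commutative homotopy and a homotopy central map of homotopy rings $MU\to E$. Suppose that $I_n$ is regular on $E_*$, and that $E_*/I_n$ is a finite product of graded fields $k_x[w_x^{\pm1}]$, with $k_x$ finite and $v_n$ invertible.

Then there are tame forms $R_x$, with $R_{x*}/I_n=k_x[w_x]$ and the same value of $v_n$, such that
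$$L_{T(n+1)}K(E)\simeq\prod_xL_{T(n+1)}K(R_x).$$
If $p$ is odd and $|w_x|=2$, we can take $R_x$ to be extended from an $A_0[w^2]$-algebra.

*Proof.* Fix a factor $\mathbf k=k[w^{\pm1}]$. Choose a strict isomorphism from its formal group law to a $p$-typical one. For $j\in J$, let $g_j\in W[w]$ lift the image of $x_j$ under the $p$-typical law.

A quotient of an even $\mathbb E_\infty$-ring by a regular sequence admits an $\mathbb E_1$-algebra structure [An, §3]. So $R=A/(x_j-g_j:j\in J)$ is a tame form. We may take $g_j=0$ unless $(p-1)\mid j$, which gives the last assertion.

Put $B=R[w^{-1}]$. Both $E$ and $B$ are Landweber exact. So
$$\pi_*(E\otimes B)=E_*\otimes_{MU_*}MU_*MU\otimes_{MU_*}B_*$$
is commutative, and $I_n$ is regular on it. Modulo $I_n$ it classifies strict isomorphisms between formal group laws of height $n$. By Lazard's theorem, and since all the graded fields involved are étale over $\mathbb F_p[v_n^{\pm1}]$, this quotient is a filtered colimit of finite étale $\mathbf k$-algebras.

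Our chosen isomorphism defines a map from this quotient to $\mathbf k$. That map is therefore a localization at a set of idempotents. Complete the $MU$-algebra $E\otimes B$ at $I_n$, lift these idempotents, and invert them. The result is an $\mathbb E_1$-ring $B_x'$ on whose homotopy $I_n$ is regular, with quotient $\mathbf k$.

We now have $\mathbb E_1$-maps
$$E\longrightarrow\prod_xB'_x\longleftarrow\prod_xR_x[w_x^{-1}]\longleftarrow\prod_xR_x.$$
The first two are isomorphisms on homotopy modulo $I_n$. By regularity they are equivalences after smashing with a generalized Moore spectrum $F$ of type $n$. The last is a $T(n)\oplus T(n+1)$-equivalence because $F\otimes R_x/w_x$ is bounded above. Apply purity. ∎

## 7. Proofs of Theorems 2 and 3

**Proposition 7.1.** Under the hypotheses of Theorem 2, the spectral sequence of Lemma 4.3 for $M$ collapses.

*Proof.* **The case $e=1$.** Let $Z(j)$ be the number of nonzero base $p$ digits of the least nonnegative residue of $j$ modulo $p^{n+1}-1$. Adding $1$ increases this number by at most $1$, so $Z(j+r)\le Z(j)+r$.

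Here $L=\{0\}$. The classes $\Theta$ indexed by $X_i$ have weights $dp^{i-1}$ for $0<d<p$, with exponents read modulo $n+1$. We claim that every basis element of bidegree $(j,s)$ satisfies
$$s-1\le Z(j)\le s.$$

This is clear for the multiples of $b_0$. For $\Theta\lambda_S$ with $i\notin S$, we have $s=|S|+1$ and $j\equiv dp^{i-1}+\sum_{h\in S}p^h$. If $i-1\notin S$, there are $|S|+1$ nonzero digits. If $i-1\in S$, there are $|S|$, since any carry lands in the empty position $i$. At most one digit exceeds $1$, so for odd $p$ none of these digit strings represents $p^{n+1}-1$. This proves the claim.

A nonzero differential would now give $s+2r\le Z(j+r)\le s+r$ with $r\ge1$, which is impossible.

**The case $n=1$.** The only possible differential is $H^0\to H^3$, raising weight by $1$. Both groups lie in weights divisible by $q$, so it vanishes.

**The case $n=2$.** The only possible differentials are $H^0\to H^3$ and $H^1\to H^4$, each raising weight by $1$. The groups $H^0$ and $H^4$ lie in weights divisible by $q=p^2+p+1$.

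The multiples of the $b_l$ in $H^3$ have weights $0$ or $-p^i$ modulo $q$. Those in $H^1$ have weights $0$ or $p^i$. So the other end of a nonzero differential must involve some $\Theta_{a,c}$.

For $(a,c)\in X_i$, write
$$mN(a,c)/(p-1)=ma+(q-1)c=p^id,\qquad 0<d<q-1,\quad p\nmid d.$$
Then $\Theta_{a,c}$ has weight $p^i(d+1)-qc$, and its multiple in $H^3$ has weight $p^id-q(c-1)$. A class $v^rb_l$ has weight $qc'$ with $m\mid(q-1)c'$. We allow $r\in\mathbb Z$ here, to absorb any power of $v$ multiplying $\Theta$. Use $p^3\equiv1\pmod q$.

* A differential $H^0\to H^3$ requires $p^id\equiv1$. For $i=0,1,2$ this gives $d=1,p^2,p$. So $i=0$, $d=1$ and $c=1-c'$.
* A differential $H^1\to H^4$ requires $p^i(d+1)\equiv-1$. This gives $d=q-2,p,p^2$. So $i=0$, $d=q-2$ and $c=-c'$.

In both cases, reducing $ma+(q-1)c=d$ modulo $m$ gives $m\mid q-2$. Since $m\mid p^2-1$, this forces $m=1$. Then $a\equiv d\pmod 2$, so $a$ is odd.

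Suppose first that $R$ is extended from an $A_0[w^2]$-algebra. Since $p$ is odd, the whole spectral sequence splits by parity of $w$-degree. The classes $v$, $\lambda_i$, $b_l$ and $\partial b_l$ are even, the last two because they come from $w^{l(p+1)}\kappa^l$. The class $\Theta_{a,c}$ has the parity of $a$. So both differentials vanish.

For general $R$ with $m=1$, apply Proposition 6.1 to $R[w^{-1}]$. It gives such an extended form with the same $\Gamma$. By (6), the two $v$-localized spectral sequences have isomorphic abutments. Their initial pages are isomorphic and finite in each degree, so both collapse. The unlocalized initial page is $v$-torsion-free, so the unlocalized spectral sequence collapses too. ∎

**Proof of Theorem 2.** By Theorem 1 and Proposition 7.1, $V_*TC(M)$ has a finite filtration with associated graded $\mathbb F_p[v]\otimes\Gamma$. So $v_{n+1}$-self-maps act injectively on it.

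By Corollary 5.1, the spectral sequence for $M_0$ also collapses, and $V_*TC(M)\to V_*TC(M_0)$ is onto. Lemma 2.1 then gives an exact sequence
$$0\to V_*TC(R)\to V_*TC(M)\to V_{*-1}TC(R_0)\to0.$$
This proves injectivity on $V_*TC(R)$.

Write $\Gamma_0=\Gamma_{00}\otimes\Lambda(\lambda_0)$. The class $\lambda_0$ has topological degree $1$, and $TC(M_0)\simeq TC(R_0)\oplus\Sigma TC(R_0)$. So the right-hand term of the sequence has the same order in each degree as $\lambda_0\Gamma_{00}$. Removing this from $\mathbb F_p[v]\otimes\Gamma$ leaves $\mathbb F_p[v]\otimes\Gamma'$.

Finally, a bounded-below, torsion-free graded $\mathbb F_p[v^r]$-module of finite type is free, and is determined by its Poincaré series. ∎

**Proof of Theorem 3.** The general statement follows from Proposition 6.1, formula (6), Theorem 1 and Proposition 7.1.

For a Lubin–Tate theory, $m=1$ and $e=p^2-1$. For the Honda group, $\alpha=1$. Since $-1$ is a $(p-1)$st power in $\mathbb F_{p^2}$, we then have $|L|=p-1$. This gives (1).

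For (2), the maps $tmf\to TMF\to TMF_{(p)}$ are $T(2)\oplus T(3)$-equivalences, because $V(1)\otimes tmf_{(p)}/\Delta$ has finite homotopy. We have
$$\pi_*TMF_{(p)}/(p,v_1)=\mathbb F_p[c_4,c_6,\Delta^{-1}]/(E_{p-1}).$$
The Hasse invariant $E_{p-1}$ is squarefree, by Igusa's theorem. So this ring is a product of $h$ graded fields, one for each supersingular orbit $x$:

| $j$-invariant | factor | $m_x$ | weight of the factor of $E_{p-1}$ |
|---|---|---|---|
| $0$ | $\mathbb F_p[c_6^{\pm1}]$ | $6$ | $4$ |
| $1728$ | $\mathbb F_p[c_4^{\pm1}]$ | $4$ | $6$ |
| other | $\mathbb F_p(j)[(c_6/c_4)^{\pm1}]$ | $2$ | $12f_x$ |

Adding the last column gives the mass formula $\sum_xf_x/m_x=(p-1)/24$.

The congruences of Gross–Landweber and of Baker [Ba] say that, modulo $(p,v_1)$,
$$v_2\equiv\Big(\frac{-1}{p}\Big)\Delta^{(p^2-1)/12}\equiv-E_{p+1}^{\,p-1}.$$
So $-v_2$ is a $(p-1)$st power, and $|L|=p-1$ for every factor. The total rank is
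$$16(p-1)h+12(p-1)(p^2-1)\sum_x\frac{f_x}{m_x}=16(p-1)h+\tfrac12(p-1)^3(p+1).\qquad∎$$
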